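# Bell diagonal states and entanglement witnesses on maximal entangled subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in prime dimension $d$ the span of $(d-k)^2$ suitably chosen generalized Bell states contains no nonzero vector of Schmidt rank at most $k$. No subspace with this property is larger. Hence Bell diagonal $k$-entanglement witnesses attain the maximal possible number $(d-k)^2$ of negative eigenvalues. For $k$ up to a constant fraction of $d$, some of these subspaces are ranges of PPT Bell diagonal states, and the corresponding witnesses are indecomposable. In every dimension we give an explicit PPT Bell diagonal state of Schmidt number at least $d/4$.

## 1. Introduction

Entanglement in $\mathbb C^d\otimes\mathbb C^d$ can be graded by the Schmidt rank $\mathrm{SR}(\psi)$ of vectors. The Schmidt number of a state is the least $k$ such that the state is a mixture of vectors with $\mathrm{SR}\le k$ [1]. Dually, a Hermitian operator $W$ that is not positive is a $k$-entanglement witness ($k$-EW) if $\langle\psi|W|\psi\rangle\ge0$ whenever $\mathrm{SR}(\psi)\le k$. Entangled states with positive partial transpose (PPT) are bound entangled. They are detected only by indecomposable witnesses, that is, those not of the form $A+B^\Gamma$ with $A,B\ge0$.

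Call a subspace *$k$-entangled* if all its nonzero vectors have $\mathrm{SR}>k$. Cubitt, Montanaro and Winter [2] proved that the maximal dimension of such a subspace is $(d-k)^2$. In particular, a $k$-EW has at most $(d-k)^2$ negative eigenvalues [3].

Chruściński, Kossakowski, Młodawski and Matsuoka [4] studied states and witnesses diagonal in the generalized Bell basis, the setting of the magic simplex [5]. They gave examples of bound entangled states and a spectral construction of $k$-EWs. That construction allows fewer than $d/k$ negative eigenvalues, and its witnesses are decomposable [6]. Further Bell diagonal families appear in [7, 8]. Far more negative eigenvalues can be extracted from Liu's theorem on low-rank matrix recovery [9]. It implies that deleting $O(kd\log^6d)$ random Bell states leaves a $k$-entangled span. This misses the optimal codimension $2kd-k^2$ by a polylogarithmic factor and gives nothing for $k$ proportional to $d$.

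Outside the magic simplex, PPT states can have Schmidt number $d/2$ [10, 11] and even $d-O(\sqrt d)$ [12]. When $d$ is a power of two, the states of [11] can be taken diagonal in a different Bell basis, built from Pauli strings. Requiring the whole range of a PPT state to be $k$-entangled is much more restrictive, and the states of [12] have product vectors in their range. Singh and Arvind [13] recall tensor product examples with $k=2$ and exclude such states in small dimensions.

In the present paper we prove the following.

- For prime $d$ and every $k<d$, explicit sets of $(d-k)^2$ Bell states span $k$-entangled subspaces (Theorem 1). This determines the maximal number of negative eigenvalues of a Bell diagonal $k$-EW (Theorem 4).
- For prime $d$ and $k\le cd$, with an absolute constant $c>0$, some PPT Bell diagonal state has a $k$-entangled range of dimension $(d-k)^2$ (Theorem 2). We know of no earlier PPT states, Bell diagonal or not, that attain this dimension for $k\ge2$.
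- For every $d$ the magic simplex contains an explicit PPT state of Schmidt number at least $d/4$ (Theorem 3).

## 2. Generalized Bell diagonal states

We use the conventions of [4]. Indices are taken modulo $d$, and are identified with $0,\dots,d-1$ when used as integers. Let $\lambda=e^{2\pi i/d}$ and
$$
\psi_{mn}=\frac1{\sqrt d}\sum_x\lambda^{mx}\,e_x\otimes e_{x+n},\qquad P_{mn}=|\psi_{mn}\rangle\langle\psi_{mn}|,\qquad \Pi_n=\sum_mP_{mn}.
$$
Normalization of states plays no role and is omitted. A Bell diagonal state is
$$
\rho=\sum_{m,n}p_{mn}P_{mn}=\sum_{n,x,y}f^{(n)}_{x-y}\,e_{xy}\otimes e_{x+n,y+n},\qquad f^{(n)}_t=\frac1d\sum_mp_{mn}\lambda^{mt},
$$
where $p_{mn}\ge0$.

After partial transposition, the term labelled $(n,x,y)$ connects $e_x\otimes e_{r-x}$ with $e_y\otimes e_{r-y}$, where $r=x+y+n$. Therefore $\rho^\Gamma$ is the direct sum of the $d$ matrices
$$
A^{(r)}_{xy}=f^{(r-x-y)}_{x-y}. \tag{1}
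$$
Since $A^{(r+2)}_{x+1,y+1}=A^{(r)}_{xy}$, for odd $d$ the state is PPT if and only if $A^{(0)}\ge0$. This is the criterion of [4].

For $N\subset\mathbb Z_d^2$ put $V_N=\mathrm{span}\{\psi_{mn}:(m,n)\in N\}$. The range of $\rho$ is $V_N$ with $N$ the support of $p$. The Schmidt rank of $\sum c_{mn}\psi_{mn}$ is the rank of the matrix $M$ with entries
$$
M_{x,x+n}=g_n(x):=\sum_mc_{mn}\lambda^{mx}. \tag{2}
$$
We say that $N$ has *type* $(a,b)$, where $1\le a,b\le d$, if at most $a$ of the sections $N_n=\{m:(m,n)\in N\}$ are nonempty and each has at most $b$ elements.

## 3. Subspaces spanned by Bell states

### 3.1 Prime dimension

**Theorem 1.** *Let $d$ be prime and let $N$ have type $(a,b)$. Then every nonzero $\psi\in V_N$ satisfies*
$$
\mathrm{SR}(\psi)\ge d+1-\max(a,b).
$$

For $a=1$ this is Tao's uncertainty principle [14]:

> (T) A nonzero combination of $b$ characters of $\mathbb Z_d$ is nonzero at $d+1-b$ or more points.

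Reduction to characteristic $d$ and the multiplicity bound in Step 2 below are taken from the proofs of (T) in [14, 15]. The additional idea is to turn the whole matrix into a difference operator with polynomial coefficients, whose rank is controlled by its indicial polynomial.

*Proof.* **Step 1: reduction to characteristic $d$.** By the extension theorem for valuations [16, Theorem 10.2], there is a valuation ring $\mathcal O$ of $\mathbb C$ whose maximal ideal contains $d$. Its residue field $K$ has characteristic $d$. A bar denotes reduction to $K$. The root of unity $\lambda$ lies in $\mathcal O$, and $(\bar\lambda-1)^d=0$ gives $\bar\lambda=1$.

Fix a nonempty section $N_n=\{m_0,m_1,\dots\}$ and put $z_i=\lambda^{m_i}$. For $0\le j<|N_n|$ and $0\le x<d$ consider the divided difference
$$
h_{jn}(x)=\sum_{i\le j}\frac{z_i^{\,x}}{\prod_{l\le j,\ l\ne i}(z_i-z_l)} .
$$
By triangularity, these functions form a basis of the span of the functions $x\mapsto z_i^{\,x}$. By the standard formula for divided differences of a power, $h_{jn}(x)$ is the sum of all $\binom xj$ monomials of degree $x-j$ in $z_0,\dots,z_j$, and is zero for $x<j$. Hence
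$$
h_{jn}(x)\in\mathcal O,\qquad \overline{h_{jn}(x)}=\binom xj .
$$

Expand $g_n=\sum_j\gamma_{jn}h_{jn}$ in (2), and set the unused $\gamma_{jn}$ to zero. Since $\mathcal O$ is a valuation ring, we may rescale $\psi$ so that all $\gamma_{jn}$ lie in $\mathcal O$ and one of them equals $1$. Then $M$ has entries in $\mathcal O$. A nonzero minor of $\bar M$ lifts to a nonzero minor of $M$, so $\operatorname{rank}M\ge\operatorname{rank}_K\bar M$.

Let $\bar M$ act on functions $\phi:\mathbb Z_d\to K$, and put $(T\phi)(x)=\phi(x+1)$. Then
$$
(\bar M\phi)(x)=\sum_{j<b}\binom xj\,\bigl(G_j(T)\phi\bigr)(x),\qquad G_j(z)=\sum_{n=0}^{d-1}\bar\gamma_{jn}z^n .
$$
The polynomials $G_j$ are not all zero, and each has at most $a$ terms. Note that for $j<d$ the expression $\binom xj$ is a polynomial over $K$ of degree $j$, with leading coefficient $1/j!$.

**Step 2: multiplicities.** For each nonzero $G_j$ write
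$$
G_j(z)=u_j(z-1)^{s_j}+\text{higher powers of }(z-1),\qquad u_j\ne0 .
$$
We claim that $s_j\le a-1$. The coefficient of $(z-1)^s$ is $\sum_n\bar\gamma_{jn}\binom ns$. If it vanished for all $s<a$, then $\sum_n\bar\gamma_{jn}q(n)=0$ for every polynomial $q$ of degree less than $a$. At most $a$ values of $n$ occur, and they are distinct in $K$. Lagrange interpolation would then give $G_j=0$.

**Step 3: the indicial polynomial.** Let $r$ be the maximum of $j-s_j$ over the nonzero $G_j$, and let $J$ be the set of $j$ attaining it. Recall that $(T-1)\binom x\ell=\binom x{\ell-1}$. For $0\le\ell<d$, the function $\bar M\binom x\ell$ is therefore given by a polynomial of degree at most $\ell+r$. Its coefficient at $x^{\ell+r}$ is
$$
\sum_{j\in J,\ s_j\le\ell}\frac{u_j}{j!\,(\ell-s_j)!}=\frac{\chi(\ell)}{\ell!},\qquad
\chi(\ell):=\sum_{j\in J}\frac{u_j}{j!}\,\ell(\ell-1)\cdots(\ell-s_j+1).
$$
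The numbers $s_j=j-r$, $j\in J$, are distinct. Thus $\chi$ is a nonzero polynomial of degree $s_{j^*}$, where $j^*=\max J$.

Discard those $\ell$ with $\chi(\ell)=0$ or $\ell+r\ge d$. Their number is at most
$$
s_{j^*}+\max(r,0)=\max(s_{j^*},j^*)\le\max(a,b)-1 .
$$
The remaining $\ell$ give nonzero polynomials of distinct degrees less than $d$. These are linearly independent as functions on $\mathbb Z_d$, which proves the bound. ∎

**Corollary 1.** *Let $d$ be prime and $1\le k<d$. Choose any $d-k$ values of $n$, and for each of them any $d-k$ values of $m$. The resulting Bell states span a $k$-entangled subspace of the maximal dimension $(d-k)^2$.*

Theorem 1 is attained whenever some section has $b\ge a$ elements, because the corresponding $g_n$ can be made to vanish at $b-1$ points. It fails for every composite $d=uv$ with $u,v>1$. Indeed, the product vector $\sum_{x,y\in v\mathbb Z_d}e_x\otimes e_y$ lies in $V_N$ for $N=u\mathbb Z_d\times v\mathbb Z_d$, which has type $(u,v)$.

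### 3.2 Arbitrary dimension

The triangularity argument of [2] gives more than half of the optimum in every dimension.

**Proposition 1.** *For $1\le k<d$, the set $N=\{(m,n):m,n\ge0,\ m+n\le d-k-1\}$ has $(d-k)(d-k+1)/2$ elements, and $V_N$ is $k$-entangled.*

*Proof.* Let $n$ be the largest index with $g_n\neq0$ in (2). The function $g_n$ is a polynomial in $\lambda^x$ of degree at most $d-k-1-n$. So at least $k+1$ of the values $x=0,\dots,d-1-n$ have $g_n(x)\ne0$. For each of them, the last nonzero entry in row $x$ of $M$ lies in column $x+n$. These rows are linearly independent. ∎

## 4. Bound entangled Bell diagonal states

### 4.1 Completely entangled range

**Example 1.** Let $d\ge5$ be prime, put $\beta=1/(d-2)$, and define
$$
p_{mn}=\begin{cases}1+2\beta\cos(2\pi mn/d),& m\neq0,\ n\ne0,\\ 0,&\text{otherwise.}\end{cases}
$$
The support has $(d-1)^2$ elements and type $(d-1,d-1)$. Since $(1+2\beta)/d=\beta$, for $n\ne0$ one finds
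$$
f^{(n)}_t=\delta_{t,0}+\beta(\delta_{t,n}+\delta_{t,-n}-1).
$$
By (1), the row and column of $A^{(0)}$ with index $0$ vanish. For $x,y\neq0$,
$$
A^{(0)}_{xy}=\delta_{xy}-\beta+\beta\,\delta_{x,-y}.
$$
This block annihilates the constant vector and has eigenvalues $1\pm\beta$ on its orthogonal complement. Hence $\rho$ is a PPT state of rank $(d-1)^2$ with no product vector in its range.

### 4.2 States of maximal rank with $k$-entangled range

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. For every prime $d$ and every integer $1\le k\le cd$ there is a PPT Bell diagonal state of rank $(d-k)^2$ whose range is $k$-entangled.*

Such a state has Schmidt number greater than $k$. By [2], no state with $k$-entangled range has larger rank.

The proof projects a Gaussian vector onto a convex set in order to make many constraints tight, an idea due to Rothvoss [17]. We use Gaussian concentration [18, Theorem 5.6]: if $\Phi$ is an $L$-Lipschitz function of a standard Gaussian vector, then
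$$
\Pr(\Phi\ge\mathbb E\Phi+t)\le e^{-t^2/2L^2}. \tag{3}
$$

*Proof.* It suffices to treat $d$ larger than an absolute constant, since smaller $d$ are excluded by decreasing $c$. In particular, $d$ is odd.

**Step 1: linear constraints.** Fix $E\subset\mathbb Z_d$ with $|E|=k$. For $n\in-2E$ put $p_{mn}=0$ and $u_n=0$. For every other $n$ define
$$
F_n=\{0\}\cup\{\pm(2x+n):x\in E\},\qquad
L_n=\Bigl\{u\in\mathbb R^d:\sum_mu(m)\lambda^{mt}=0\ \text{ for all }t\in F_n\Bigr\}.
$$
The space $L_n$ has codimension $|F_n|\le3k$. We take $p_{mn}=1+u_n(m)$, with $u_n$ in the closed convex set
$$
C_n=\{u\in L_n:u(m)\ge-1\text{ for all }m\}.
$$

By (1), $A^{(0)}=Q+Y$, where $Q$ projects onto $\mathrm{span}\{e_x:x\notin E\}$ and
$$
Y_{xy}=\frac1d\sum_mu_n(m)\lambda^{m(x-y)},\qquad n=-x-y .
$$
Since $x-y=2x+n=-(2y+n)$, this entry vanishes when $x\in E$ or $y\in E$. Thus $Y=QYQ$, and $\rho$ is PPT whenever $\|Y\|<1$. The map $(x,y)\mapsto(n,x-y)$ is bijective, so Parseval's identity gives
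$$
\|Y\|_{\rm HS}^2=\frac1d\sum_n\|u_n\|^2. \tag{4}
$$

**Step 2: a random choice is PPT.** For $n\notin-2E$, let $\xi_n$ be independent standard Gaussian vectors in $\mathbb R^d$. Let $R_n$ be the orthogonal projector onto $L_n$. Define $u_n$ as the point of $C_n$ nearest to $R_n\xi_n/6$.

Cyclic shifts of $m$ preserve $L_n$, $C_n$ and the law of $\xi_n$. Hence $\mathbb Eu_n$ is a constant vector in $L_n$, and so it is zero. Nearest-point maps are $1$-Lipschitz. By (4), for a unit vector $\phi$, the number $\langle\phi|Y|\phi\rangle$ is therefore a $1/(6\sqrt d)$-Lipschitz function of $(\xi_n)$ with mean zero. Then (3) gives
$$
\Pr\bigl(|\langle\phi|Y|\phi\rangle|\ge\tfrac12\bigr)\le2e^{-9d/2}.
$$
The unit sphere of $\mathbb C^d$ has a $\frac14$-net with at most $9^{2d}$ points, and $\|Y\|$ is at most twice the maximum of $|\langle\phi|Y|\phi\rangle|$ over this net. Since $\ln81<9/2$,
$$
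\Pr(\|Y\|\ge1)\le2\cdot81^de^{-9d/2}\longrightarrow0 .
$$

**Step 3: every section has at least $k$ zeros.** Fix $n\notin-2E$ and drop it from the notation. Put
$$
v=R\xi/6-u,\qquad Z=\{m:u(m)=-1\}.
$$
For $S\subset\mathbb Z_d$, let $R_S$ project onto $\mathrm{span}\{Re_m:m\in S\}$.

If $h\in L$ vanishes on $Z$, then $u\pm\varepsilon h\in C$ for small $\varepsilon$, so $v\perp h$. As $v\in L$, this means $v=R_Zv$. Also $0\in C$, so the nearest-point property gives $\langle v,u\rangle\ge0$. Therefore $\|v\|^2\le\langle v,\xi\rangle/6$, and
$$
6\|v\|\le\|R_Z\xi\| .
$$

Let $\nu$ be the number of $m$ with $\xi(m)\le-7$. At each such $m$, the vector $\xi-6u=6v+(\mathbb I-R)\xi$ has a coordinate at most $-1$. Consequently, if $|Z|<k$, then
$$
\sqrt\nu\le\max_{|S|=k}\|R_S\xi\|+\|(\mathbb I-R)\xi\|. \tag{5}
$$

Let $q>0$ be the probability that a standard normal variable is at most $-7$. Choose $c\in(0,1)$ with
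$$
\sqrt{3c}\le\sqrt q/8,\qquad c\ln(e/c)\le q/256 .
$$
Each projector in (5) has rank at most $3k$, so each norm in (5) has mean at most $\sqrt{qd}/8$. By (3), it is smaller than $\sqrt{qd}/4$ except with probability $e^{-qd/128}$. There are $\binom dk\le e^{qd/256}$ sets $S$. By Hoeffding's inequality, $\nu\ge qd/4$ except with probability $e^{-q^2d}$.

Outside these exceptional events, (5) is false. Thus
$$
\Pr(|Z|<k)\le2e^{-qd/256}+e^{-q^2d}.
$$
A union bound over $n$, together with Step 2, shows that for large $d$ there is a choice with $\|Y\|<1$ and $|Z|\ge k$ for all $n\notin-2E$.

**Step 4: exactly $k$ zeros.** The nonzero function $1+u_n$ is a combination of at most $d-|F_n|+1$ characters. By (T), its zero set satisfies $|Z|\le d-|F_n|$.

A nonzero vector in $L_n^\perp$ is a combination of $|F_n|$ characters. By (T) again, it cannot be supported in $Z$. Hence the restriction map $L_n\to\mathbb R^Z$ is onto.

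Choose $h\in L_n$ equal to $0$ at $k$ points of $Z$ and to $1$ at the other points of $Z$. Replace $u_n$ by $u_n+\varepsilon h$, and do this for each $n\notin-2E$. For small $\varepsilon>0$ we retain $u_n\in C_n$ and $\|Y\|<1$. The support of $p$ now has exactly $d-k$ nonempty sections, each with exactly $d-k$ elements. Corollary 1 completes the proof. ∎

### 4.3 Linear Schmidt number in every dimension

**Theorem 3.** *Let $d\ge2$, $w=\lceil d/2\rceil$, $\mu=5^{(w-1)^2}$ and $\Lambda\ge4d\mu^2$. The state*
$$
\rho=P_{10}+\sum_{n=1}^{w-1}5^{n^2}P_{0n}+\Lambda\sum_{n=w}^{d-1}\Pi_n
$$
*is PPT and has Schmidt number at least $\lceil d/4\rceil$.*

The rank estimate follows the pattern of [10], with a shift difference in place of antisymmetrization.

*Proof.* For $0\le n<w$ we have $|f^{(n)}_t|=5^{n^2}/d$. For $w\le n<d$ we have $f^{(n)}_t=\Lambda\delta_{t,0}$.

Fix $A=A^{(r)}$ and put $n_x=r-2x\bmod d$. Call $x$ *light* if $n_x<w$, and *heavy* otherwise. Then $A_{xx}=5^{n_x^2}/d$ for light $x$, and $A_{xx}=\Lambda$ for heavy $x$. Put $B_{xy}=A_{xy}/\sqrt{A_{xx}A_{yy}}$.

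Let $x\ne y$ and $B_{xy}\ne0$, so that $n=r-x-y\bmod d$ is less than $w$. There are two cases.

- If $x$ or $y$ is heavy, then $|B_{xy}|\le\mu/\sqrt{d\Lambda}\le1/(2d)$.
- If both are light, then $2n$ and $n_x+n_y$ are congruent modulo $d$ and lie in $[0,d-1]$, so they are equal. The integer $j=n-n_x$ is congruent to $x-y$. Hence it is nonzero and, given $x$, determines $y$. Moreover $|B_{xy}|=5^{-j^2}$.

In each row, the off-diagonal moduli of $B$ therefore sum to less than $\frac12+2\sum_{j\ge1}5^{-j^2}<1$. So $A>0$ for every $r$, and $\rho$ is PPT.

Any pure state decomposition of $\rho$ contains a vector from the range of $\rho$ with $c_{10}\ne0$. Let $M$ be its matrix (2). Then $g_0(x)=c_{10}\lambda^x$, while $g_1,\dots,g_{w-1}$ are constant. The matrix $D_{xy}=M_{x+1,y+1}-M_{xy}$ satisfies
$$
D_{xx}=c_{10}(\lambda-1)\lambda^x\ne0,\qquad D_{x,x+n}=0\quad(1\le n<w).
$$
Its leading $w\times w$ block is triangular and invertible. Thus $w\le\operatorname{rank}D\le2\operatorname{rank}M$, which gives $\operatorname{rank}M\ge\lceil d/4\rceil$. ∎

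## 5. Bell diagonal entanglement witnesses

For a nonempty set $N\subset\mathbb Z_d^2$ and numbers $\omega_{mn}>0$, consider
$$
W=\sum_{(m,n)\notin N}\omega_{mn}P_{mn}-\sum_{(m,n)\in N}\omega_{mn}P_{mn}. \tag{6}
$$
Suppose that $V_N$ is $k$-entangled. The unit vectors with $\mathrm{SR}\le k$ form a compact set disjoint from $V_N$, so
$$
\eta:=\min_{\|\psi\|=1,\ \mathrm{SR}(\psi)\le k}\ \sum_{(m,n)\notin N}|\langle\psi_{mn}|\psi\rangle|^2>0 .
$$
It follows that $W$ is a $k$-EW whenever
$$
\eta\min_{(m,n)\notin N}\omega_{mn}\ \ge\ (1-\eta)\max_{(m,n)\in N}\omega_{mn}. \tag{7}
$$
The negative eigenvalues may thus be prescribed freely, provided the positive ones are large enough.

**Theorem 4.** *For $1\le k<d$, let $\mathcal N(d,k)$ be the maximal number of negative eigenvalues of a Bell diagonal $k$-EW.*

1. *For prime $d$, $\ \mathcal N(d,k)=(d-k)^2$.*
2. *For every $d$, $\ (d-k)(d-k+1)/2\le\mathcal N(d,k)\le(d-k)^2$.*
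3. *For prime $d\ge5$ and $k\le\max(1,cd)$, with $c$ as in Theorem 2, the maximum is attained by indecomposable witnesses.*

*Proof.* The span of the negative eigenvectors of a $k$-EW is $k$-entangled, so the upper bound follows from [2]. The lower bounds follow from (6) and (7), with $N$ taken from Corollary 1 or Proposition 1.

For the last claim, let $N$ be the support of the state $\rho$ of Example 1 or Theorem 2. Then every operator (6) satisfies
$$
\mathrm{Tr}(W\rho)=-\sum_{(m,n)\in N}\omega_{mn}p_{mn}<0 .
$$
Since $\rho$ is PPT, $W$ cannot be of the form $A+B^\Gamma$ with $A,B\ge0$. ∎

**Example 2.** Let $d=5$. The construction of [4] allows at most $4$ negative eigenvalues for $k=1$ and at most $2$ for $k=2$. For large $t$, the operator
$$
t\,\mathbb I-(t+1)\sum_{m,n=1}^{4}P_{mn}
$$
is an indecomposable $1$-EW with $16$ negative eigenvalues. Likewise,
$$
t\,\mathbb I-(t+1)\sum_{m,n=1}^{3}P_{mn}
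$$
is a $2$-EW with $9$ negative eigenvalues. Both numbers are maximal among all witnesses on $\mathbb C^5\otimes\mathbb C^5$.

## 6. Conclusions

In prime dimension, diagonality in the Bell basis places no restriction on the dimension of a $k$-entangled subspace or on the number of negative eigenvalues of a $k$-EW. For $k$ up to a constant fraction of $d$, these extremal objects are also realized by PPT states and indecomposable witnesses.

Several questions remain open. For composite $d$, Theorem 4 determines $\mathcal N(d,k)$ only within a factor of two. The threshold $\eta$ in (7) is not computed, unlike the threshold in [4]. The constant $c$ obtained from our proof is very small. Finally, we do not know whether PPT states in the magic simplex can reach Schmidt number $d-o(d)$, as general PPT states do [12].
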